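\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newcommand{\area}{\mathrm{area}}
\newcommand{\dinv}{\mathrm{dinv}}
\newcommand{\defc}{\mathrm{defc}}

\title{A Short Proof of the Dyck Skeleton Formula\\
for \(q,t\)-Catalan Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Hawkes's skeleton formula, which writes the
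part of the \(q,t\)-Catalan polynomial \(C_n(q,t)\) of deficit at most
\(2n-8\) as a sum over special Dyck skeletons.  The proof computes both sides
in closed form.

First, a degree estimate shows that only four summands of the Garsia--Haiman
formula for \(C_n(q,t)\) reach this range.  They form two conjugate pairs and
are described by one explicit series.

Second, a Durfee rectangle dissection shows that the same series counts the
special skeletons.  The argument is uniform in \(n\ge4\) and needs no insertion
algorithm, local moves, or computer verification.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The terms of highest total degree in the \(q,t\)-Catalan polynomial are counted
by integer partitions, up to corrections that depend on \(n\).  The same is
true of Dyck skeletons of small deficit.  This paper computes the first
correction in each case and finds that the two agree.

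Garsia and Haiman~\cite{GarsiaHaiman1996} defined \(C_n(q,t)\) as a sum of
explicit rational functions \(W_\mu\), one for each partition \(\mu\) of \(n\).
Garsia and Haglund~\cite{GarsiaHaglund2002} proved that this sum enumerates
Dyck paths by two statistics.  A term of total degree \(\binom n2-d\) is said
to have deficit \(d\).  Lee and Li~\cite{LeeLi2011} determined the terms of
deficit at most \(n-3\).  Hawkes's skeleton formula
\cite[Theorem~5.35]{Hawkes2026a}, the culminating theorem of that paper,
reaches deficit \(2n-8\).  It says that in this range \(C_n(q,t)\) is the sum
of the polynomials
\[
  \frac{q^{\dinv(S)+1}t^{\area(S)}-q^{\area(S)}t^{\dinv(S)+1}}{q-t}
\]
over the special Dyck skeletons \(S\).  We prove it in full as
Theorem~\ref{thm:skeleton-formula}.

Section~\ref{sec:high-degree} treats the polynomial.  We compute the total
degree of every \(W_\mu\), and find that only \((1^n)\), \((2,1^{n-2})\) and
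their conjugates contribute in deficit at most \(2n-8\).  With \(x\) marking
the power of \(q\) and \(s\) marking deficit, the first two summands add up in
this range to \(K/(1-x)\), where
\begin{equation}
\label{eq:K}
  K=\left(1-\frac{xs^{n-1}+x^2s^{n-2}}{1-s}\right)
    \prod_{i\ge1}\frac1{1-xs^i}.
\end{equation}

Section~\ref{sec:skeletons} treats the skeletons.  Those in range use only the
entries \(0,1,2\), so they are counted by products of two Gaussian polynomials.
Comparing these products with the Durfee rectangle dissection of partitions
shows that \(K\) counts the special skeletons by area and deficit.  The theorem
follows at once.

The original proof~\cite{Hawkes2026a} arranges the Dyck sequences of low area
into strings, and obtains the remaining terms from the symmetry
\(C_n(q,t)=C_n(t,q)\).  Its strings come from case-by-case rearrangements of
windows of up to seven entries, and their existence rests on a long case
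analysis and four computer checks.  Hawkes later returned to the same
range~\cite{Hawkes2026b}, proving the symmetry there combinatorially and
obtaining a partition formula that settles a conjecture of Lee and Li.  That
work uses the insertion algorithm of~\cite{Hawkes2026a}, the Garsia--Milne
involution principle, and a bijection of Loehr and Warrington.  We use no
result from either paper.

Our one outside theorem is the identity \(C_n=\sum_\mu W_\mu\), which takes the
place of the symmetry in the original proof.  It is stronger than the symmetry,
but it is the statement from which the symmetry was first deduced.  It is also
a special case of the shuffle theorem~\cite{CarlssonMellit2018}, which is the
source cited for the symmetry in~\cite{Hawkes2026a}.  Baek, Hwang, La, and
Yang~\cite{BHLY2026} have recently proved the identity by elementary means.

Several ingredients have precedents.  The infinite product in \eqref{eq:K} is
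the limit found by Lee, Li, and Loehr~\cite{LeeLiLoehr2013}, who also compared
chain decompositions with the Garsia--Haiman sum for
\(n\le4\)~\cite{LeeLiLoehr2014}.  Splitting a sum of this kind into two
conjugate halves, with denominators \(1-q/t\) and \(1-t/q\), is a device of
Gorsky, Hawkes, Schilling, and Rainbolt~\cite{GHSR2020}.  Encoding a Dyck
sequence by its subwords in consecutive values is standard
\cite{Haglund2008,BHLY2026}, and Durfee dissections are
classical~\cite{Andrews1976}.  What we add is the degree estimate and the
comparison of skeletons with Durfee rectangles.

Section~\ref{sec:definitions} collects the definitions,
Sections~\ref{sec:high-degree} and~\ref{sec:skeletons} contain the proof, and
Section~\ref{sec:concluding} comments on its scope.

\section{Definitions and conventions}
\label{sec:definitions}

Throughout, \(n\ge4\) and \(M=\binom n2\).  We write \(\chi(P)=1\) if the
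statement \(P\) is true and \(\chi(P)=0\) otherwise.

\begin{definition}[Dyck sequences]
A \emph{Dyck sequence} is a sequence \(D=(D_1,\ldots,D_n)\) of nonnegative
integers with \(D_1=0\) and \(D_{i+1}\le D_i+1\) for \(i<n\).  Put
\[
  \area(D)=\sum_iD_i,\qquad
  \dinv(D)=\#\{i<j: D_i-D_j\in\{0,1\}\},
\]
and \(\defc(D)=M-\area(D)-\dinv(D)\).  The \(q,t\)-Catalan polynomial is
\(C_n(q,t)=\sum_Dq^{\area(D)}t^{\dinv(D)}\).
\end{definition}

\begin{definition}[Full and special skeletons~\cite{Hawkes2026a}]
A position \(j\) of a Dyck sequence \(D\) is \emph{eligible} if exactly one
\(i<j\) has \(D_i=D_j-1\), and either \(j=n\) or \(D_{j+1}\le D_j\).  A
\emph{full skeleton} is a Dyck sequence with no eligible position.  It is
\emph{special} if it differs from \(\epsilon_n=(0,0,1,0^{n-4},1)\).
\end{definition}

\begin{definition}[Garsia--Haiman summands]
For a cell in the diagram of a partition \(\mu\) of \(n\), let \(a,l,a',l'\) be
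the numbers of cells to its right, below it, to its left, and above it,
respectively.  With sums and products taken over the cells, put
\begin{gather*}
  T_\mu=\prod q^{a'}t^{l'},\qquad
  B_\mu=\sum q^{a'}t^{l'},\qquad
  \Pi_\mu=\prod_{(a',l')\ne(0,0)}(1-q^{a'}t^{l'}),\\
  W_\mu(q,t)=\frac{(1-q)(1-t)\,T_\mu^2B_\mu\Pi_\mu}
                  {\prod(q^a-t^{l+1})(t^l-q^{a+1})}.
\end{gather*}
Transposing the diagram shows that \(W_{\mu'}(q,t)=W_\mu(t,q)\).
\end{definition}

\begin{theorem}[Garsia--Haiman formula~\cite{GarsiaHaglund2002}]
\label{thm:GH}
We have \(C_n(q,t)=\sum_{\mu\vdash n}W_\mu(q,t)\).
\end{theorem}

Garsia and Haglund use the bounce statistic.  For the form with \(\dinv\), see
\cite[Corollary~3.16.1]{Haglund2008} or \cite[Corollary~1.3]{BHLY2026}.

\begin{notation}[Expansion by total degree]
For nonzero \(f\in\mathbb Q(q,t)\), let \(\deg f\) be the total degree of its
numerator minus that of its denominator.  The \emph{component of \(f\) of
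degree \(e\)} is the coefficient of \(z^{-e}\) in the Laurent expansion of
\(f(q/z,t/z)\) at \(z=0\).  Taking this component is linear and commutes with
exchanging \(q\) and \(t\).  The component vanishes if \(e>\deg f\), and for a
polynomial it is the usual homogeneous part.  We compute components from
\[
  \widetilde f=s^Mf(x/s,1/s)=\sum_df_d(x)s^d\in\mathbb Q(x)((s)).
\]
Substituting \(x=q/t\) and \(s=z/t\) shows that the component of degree
\(M-d\) is \(t^{M-d}f_d(q/t)\).  Two Laurent series are \emph{congruent modulo}
\(s^e\) if their coefficients of \(s^d\) agree for all \(d<e\).
\end{notation}

\begin{notation}[Partitions in a box]
For \(u,v\in\mathbb Z\cup\{\infty\}\), let \(G(u,v)=G(v,u)\) be the sum of
\(s^{|\lambda|}\) over partitions \(\lambda\) with at most \(u\) parts, each at
most \(v\).  We set \(G(u,v)=0\) if \(u<0\) or \(v<0\).  For finite \(u,v\),
this polynomial also counts words with \(u\) zeros and \(v\) ones by the number
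of pairs in which a zero precedes a one.  For all integers \(u,v\),
\begin{align}
  G(u,v)&\equiv G(u,v')\pmod{s^{v+1}}
     &&\text{if } v\le v'\le\infty,\label{eq:stable}\\
  G(u,v)&=G(u,v-1)+s^vG(u-1,v)
     &&\text{if } (u,v)\ne(0,0).\label{eq:pascal}
\end{align}
The first holds because the extra partitions have a part exceeding \(v\), and
the second is Pascal's rule.  Both are trivial if \(u\) or \(v\) is negative.
Finally, put
\[
  \Phi_k=s^kG(\infty,k),\qquad
  \Phi=\sum_{k\ge0}\Phi_kx^k=\prod_{i\ge1}\frac1{1-xs^i}.
\]
Thus \(\Phi_k\) counts partitions with exactly \(k\) parts, and \(\Phi_k=0\)
for \(k<0\).
\end{notation}

\section{The Garsia--Haiman sum in high degree}
\label{sec:high-degree}

We first discard all but four summands, and then expand those that remain.

\subsection{The degree of a summand}

For integers \(a,l\ge0\), put
\[
  g(a,l)=al-2\min(a,l)+\chi(a=l).
\]
Then \(g(0,0)=1\) and \(g(1,1)=0\).  Since
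\(al-2\min(a,l)=\min(a,l)(\max(a,l)-2)\), all values of \(g\) are nonnegative.

\begin{lemma}[Degree formula]
\label{lem:degree}
Let \(\mu\vdash n\), and put \(h=\max(a'+l')\) and \(\Gamma=\sum g(a,l)\), both
taken over the cells of \(\mu\).  Then
\[
  M-\deg W_\mu=n-2-h+\Gamma+\sum a'l'.
\]
\end{lemma}

\begin{proof}
Let \(N=\sum(a+l)=\sum(a'+l')\), the number of pairs of cells that share a row
or a column.  Then \(\deg T_\mu=\deg\Pi_\mu=N\) and \(\deg B_\mu=h\).  Each
cell contributes
\[
  \max(a,l+1)+\max(l,a+1)=2(a+l)+1+g(a,l)-al
\]
to the degree of the denominator of \(W_\mu\).  Hence
\[
  \deg W_\mu=N+2+h-n-\Gamma+\sum al.
\]
Two cells that share no row or column are opposite corners of a rectangle.
Pairs consisting of the upper right and lower left corners number \(\sum al\),
counted at the upper left corner.  The other pairs number \(\sum a'l'\),
counted at the lower right corner.  So \(M=N+\sum al+\sum a'l'\), and the lemma
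follows by subtraction.
\end{proof}

\begin{proposition}[Only four summands contribute]
\label{prop:four}
If \(\mu\vdash n\) is not \((1^n)\), \((2,1^{n-2})\), or the conjugate of one
of these, then \(\deg W_\mu\le M-(2n-7)\).
\end{proposition}

\begin{proof}
Let \(\mu\) have \(b\) columns and \(r\) rows.  Conjugation preserves the
degree, so we may assume \(2\le b\le r\).  Choose a cell with \(a'+l'=h\), and
write \((i,j)\) for its pair \((a',l')\).  Exactly \(n-b-r+1\) cells have
\(a'l'\ge1\), so
\[
  \sum a'l'\ge n-b-r+1+\max(ij-1,0).
\]
By Lemma~\ref{lem:degree}, it suffices to prove
\[
  E:=\Gamma-h+\max(ij-1,0)\ge b+r-6.
\]
The upper left cell contributes \((b-1)(r-3)+\chi(b=r)\) to \(\Gamma\).  Each
removable cell, meaning one with \(a=l=0\), contributes \(1\).  All other
contributions are nonnegative.

Suppose first that \(ij\ge1\).  Then \(ij-1-h=(i-1)(j-1)-2\ge-2\).  Using the
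upper left cell and one removable cell, we get
\[
  E\ge(b-1)(r-3)+\chi(b=r)-1=b+r-6+(b-2)(r-4)+\chi(b=r).
\]
The product \((b-2)(r-4)\) is negative only when \(b=r=3\), and then it is
cancelled by \(\chi(b=r)\).

Suppose now that \(ij=0\).  Then \(h=r-1<b+r-2\), so \(\mu\) is not a rectangle
and has at least two removable cells.  If \(b\ge3\), then
\[
  E\ge(b-1)(r-3)+2-(r-1)=b+r-6+(b-3)(r-4),
\]
and the last product is nonnegative because \(3\le b\le r\).  If \(b=2\), the
second row has length \(2\), since \(\mu\ne(2,1^{n-2})\).  Its first cell
contributes \(g(1,r-2)\ge r-4\), and so
\[
  E\ge(r-3)+(r-4)+2-(r-1)=b+r-6.\qedhere
\]
\end{proof}

\subsection{The two leading summands}

\begin{proposition}[Expansion of the leading summands]
\label{prop:leading}
With \(K\) as in \eqref{eq:K},
\[
  \widetilde W_{(1^n)}+\widetilde W_{(2,1^{n-2})}
  \equiv\frac K{1-x}\pmod{s^{2n-6}}.
\]
\end{proposition}

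\begin{proof}
The pairs \((a,l)\) of \((1^n)\) are \((0,0),\ldots,(0,n-1)\).  Those of
\((2,1^{n-2})\) are \((1,n-2)\) and \((0,0)\) in the first row, and
\((0,0),\ldots,(0,n-3)\) below it.  Cancelling common factors gives
\[
  W_{(1^n)}=\frac{t^{2M}}{\prod_{l=1}^{n-1}(t^l-q)},\qquad
  W_{(2,1^{n-2})}=
  \frac{q^2t^{(n-1)(n-2)}(q+1+t+\cdots+t^{n-2})}
       {(q-t^{n-1})(t^{n-2}-q^2)\prod_{l=1}^{n-3}(t^l-q)}.
\]
The first formula yields
\[
  \widetilde W_{(1^n)}
  =\prod_{i=0}^{n-2}\frac1{1-xs^i}
  =\frac\Phi{1-x}\prod_{i\ge n-1}(1-xs^i)
  \equiv\frac\Phi{1-x}\left(1-\frac{xs^{n-1}}{1-s}\right)\pmod{s^{2n-1}}.
\]
The second yields
\[
  \widetilde W_{(2,1^{n-2})}
  =-x^2s^{n-2}\cdot
  \frac{1+s+\cdots+s^{n-2}+xs^{n-3}}
       {(1-xs^{n-2})(1-x^2s^{n-4})\prod_{i=0}^{n-4}(1-xs^i)}.
\]
This last fraction is a power series in \(s\) over \(\mathbb Q(x)\).  Modulo
\(s^{n-4}\) it is congruent to \(\Phi/((1-x)(1-s))\); for \(n=4\) that
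congruence is vacuous.  Adding the two expansions proves the proposition.
\end{proof}

\section{Dyck skeletons and partitions}
\label{sec:skeletons}

We now show that \(K\) is also the generating function of the special skeletons
in the required range.

\subsection{The deficit of a skeleton}

The forward implication of the next lemma was observed in~\cite{Hawkes2026a}.

\begin{lemma}[Description of full skeletons]
\label{lem:full}
A Dyck sequence is a full skeleton if and only if every entry \(v\ge1\) has at
least two entries \(v-1\) to its left.
\end{lemma}

\begin{proof}
The condition clearly rules out eligible positions.  Suppose it fails.  Take
the largest \(v\ge1\) whose first occurrence, at position \(j\) say, has fewer
than two entries \(v-1\) to its left.  A Dyck sequence starts at \(0\) and
rises by at most one at each step, so there is exactly one such entry.  If the
next entry were \(v+1\), it would be the first \(v+1\) and would have only one
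\(v\) to its left, contrary to the choice of \(v\).  Hence \(j\) is eligible.
\end{proof}

\begin{lemma}[Deficit formula]
\label{lem:deficit}
Let \(S\) be a full skeleton with \(\alpha_v\) entries equal to \(v\).  Let
\(e_v\) be the number of pairs in which a \(v\), other than the first two,
precedes a \(v+1\).  Then
\begin{equation}
\label{eq:deficit}
  \defc(S)=n-\alpha_0+\sum_{0\le u\le v-2}(\alpha_u-1)\alpha_v+\sum_{v\ge0}e_v.
\end{equation}
In particular \(\defc(S)\ge0\).  If \(S\) has an entry larger than \(2\), then
\(\defc(S)\ge2n-5\).
\end{lemma}

\begin{proof}
The number \(M-\dinv(S)\) counts the pairs of entries that differ by at least
\(2\), together with the pairs in which some \(v\) precedes a \(v+1\).  By
Lemma~\ref{lem:full}, it equals
\[
  \sum_{0\le u\le v-2}\alpha_u\alpha_v+2(n-\alpha_0)+\sum_{v\ge0}e_v.
\]
Subtracting \(\area(S)=n-\alpha_0+\sum_{0\le u\le v-2}\alpha_v\) gives
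\eqref{eq:deficit}.  Every term there is nonnegative, because \(\alpha_v>0\)
forces \(\alpha_u\ge2\) for \(u<v\).

If some entry exceeds \(2\), then \(\alpha_3\ge1\) and
\(y:=n-\alpha_0-\alpha_1\ge3\).  Keeping only the terms with \(u=0\) or
\((u,v)=(1,3)\) in the double sum gives
\[
  \defc(S)\ge n-\alpha_0+(\alpha_0-1)y+(\alpha_1-1)
  =2n-5+(\alpha_0-2)(y-2)\ge2n-5.\qedhere
\]
\end{proof}

\subsection{Comparison with Durfee rectangles}

Fix an area \(k\ge0\), and put \(m=n-2-k\).  The integer \(m\) may be negative.

\begin{lemma}[Skeletons with entries at most \(2\)]
\label{lem:F}
Let \(F_c\) be the sum of \(s^{\defc(S)}\) over the full skeletons \(S\) of
area \(k\) that have exactly \(c\) entries \(2\) and no larger entry.  Then
\(F_0=s^kG(m,k)\), and
\[
  F_c=s^{k+c(c+m)}\,G(c+m,k-2c)\,G(c,k-2c-2)\qquad(c\ge1).
\]
\end{lemma}

\begin{proof}
Here \((\alpha_0,\alpha_1,\alpha_2)=(c+m+2,\,k-2c,\,c)\), so
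\eqref{eq:deficit} becomes
\[
  \defc(S)=k+c(c+m)+e_0+e_1.
\]
A word in \(0,1,2\) that starts with \(0\) is a Dyck sequence exactly when no
\(2\) directly follows a \(0\).  Such a word is determined by its subword in
\(0,1\) and its subword in \(1,2\), since the latter says how many \(2\)'s to
insert directly after each \(1\).  By Lemma~\ref{lem:full}, it is a full
skeleton exactly when the first subword begins with \(00\) and, if \(c\ge1\),
the second begins with \(11\).  The remaining letters of the two subwords may
be ordered freely.  Among them, \(e_0\) and \(e_1\) count the pairs in which
the smaller letter comes first.  This gives the stated products.
\end{proof}

\begin{lemma}[Durfee rectangles]
\label{lem:R}
We have \(\Phi_k=\sum_{c\ge0}R_c\), where
\[
  R_c=s^{k+c(c+m)}\,G(c+m,k-c)\,G(c,\infty).
\]
\end{lemma}

\begin{proof}
Let \(\lambda\) be a partition with all parts at most \(k\), and set
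\(\lambda_i=k\) for \(i\le0\).  There is a unique integer \(c\) with
\(\lambda_{c+m}\ge c\ge\lambda_{c+m+1}\), namely the largest one with
\(\lambda_{c+m}\ge c\).  Both \(0\) and \(-m\) satisfy the latter inequality,
since \(-m\le k\).  Thus \(0\le c\le k\) and \(c+m\ge0\).  The partitions with
a given \(c\) consist of a rectangle with \(c+m\) rows and \(c\) columns, an
arbitrary partition in a \((c+m)\times(k-c)\) box to its right, and an
arbitrary partition with parts at most \(c\) below it.  Sum over \(c\) and
multiply by \(s^k\).
\end{proof}

\begin{proposition}[Enumeration of special skeletons]
\label{prop:count}
With \(K\) as in \eqref{eq:K},
\[
  \sum_{S\text{ special}}x^{\area(S)}s^{\defc(S)}\equiv K\pmod{s^{2n-5}}.
\]
\end{proposition}

\begin{proof}
We compare coefficients of \(x^k\).  The excluded full skeleton \(\epsilon_n\)
has area \(2\), and deficit \(n-2\) by \eqref{eq:deficit}.  By
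Lemma~\ref{lem:deficit}, the coefficient on the left is therefore congruent to
\(\sum_cF_c-\chi(k=2)s^{n-2}\).  In view of Lemma~\ref{lem:R}, we must prove
\begin{equation}
\label{eq:goal}
  \sum_{c\ge0}(R_c-F_c)+\chi(k=2)s^{n-2}
  \equiv\frac{s^{n-1}\Phi_{k-1}+s^{n-2}\Phi_{k-2}}{1-s}\pmod{s^{2n-5}}.
\end{equation}

Only \(c=1\) contributes to the sum.  Indeed \(R_0=F_0\).  For \(c\ge2\), both
\(R_c\) and \(F_c\) vanish if \(c+m<0\).  Otherwise \eqref{eq:stable} shows
that their corresponding \(G\)-factors agree modulo \(s^{k-2c-1}\).  So
\(R_c-F_c\) has order at least
\[
  k+c(c+m)+(k-2c-1)=2n-5+(c-2)(c+m)\ge2n-5.
\]

For \(c=1\) we have \(R_1=s^{n-1}G(m+1,k-1)/(1-s)\) and
\begin{equation}
\label{eq:F1}
  F_1-\chi(k=2)s^{n-2}=s^{n-1}\,G(m+1,k-2)\,\frac{1-s^{k-3}}{1-s}.
\end{equation}
For \(k\ge3\) this is Lemma~\ref{lem:F}, because the fraction is \(G(1,k-4)\).
For \(k=2\) both sides are \(-s^{n-2}\), and for \(k\le1\) both are zero.
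Since \((m+1)+(k-1)=n-2\ne0\), we may apply \eqref{eq:pascal} to
\(G(m+1,k-1)\).  This gives
\[
  R_1-F_1+\chi(k=2)s^{n-2}
  =\frac{s^{n+k-2}\,G(m,k-1)+s^{n+k-4}\,G(m+1,k-2)}{1-s}.
\]
Now replace the first argument of each \(G\) by \(\infty\).  By
\eqref{eq:stable} and the symmetry of \(G\), the two errors have orders at least
\((n+k-2)+(m+1)=2n-3\) and \((n+k-4)+(m+2)=2n-4\).  The result is the right
side of \eqref{eq:goal}.
\end{proof}

\subsection{The skeleton formula}

\begin{theorem}[Hawkes's skeleton formula]
\label{thm:skeleton-formula}
Let \(n\ge4\).  The sum of the terms of \(C_n(q,t)\) with total degree between
\(\binom n2-2n+8\) and \(\binom n2\), inclusive, is
\[
  \sum_S
  \frac{q^{\dinv(S)+1}t^{\area(S)}-q^{\area(S)}t^{\dinv(S)+1}}{q-t},
\]
where \(S\) runs over the special skeletons of length \(n\) with
\(\defc(S)\le2n-8\).
\end{theorem}

\begin{proof}
Fix \(0\le d\le2n-8\), and let \(V=W_{(1^n)}+W_{(2,1^{n-2})}\).  The four
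partitions in Proposition~\ref{prop:four} are distinct, since \(n\ge4\).  By
that proposition and Theorem~\ref{thm:GH}, the functions \(C_n(q,t)\) and
\(V(q,t)+V(t,q)\) have the same component of degree \(M-d\).

By Propositions~\ref{prop:leading} and~\ref{prop:count}, the coefficient of
\(s^d\) in \(\widetilde V\) is \(\sum_Sx^{\area(S)}/(1-x)\), summed over the
special skeletons of deficit \(d\).  The component of \(V(q,t)\) of degree
\(M-d\) is therefore
\[
  \sum_S\frac{q^{\area(S)}t^{M-d-\area(S)}}{1-q/t}
  =-\sum_S\frac{q^{\area(S)}t^{\dinv(S)+1}}{q-t}.
\]
Add the same expression with \(q\) and \(t\) exchanged, and sum over \(d\).
\end{proof}

The proof also gives the coefficients explicitly.  A partition formula for this
range is due to Hawkes~\cite{Hawkes2026b}, and the case \(d\le n-3\), in which
both correction sums below are empty, to Lee and Li~\cite{LeeLi2011}.

\begin{corollary}[Coefficients as partition numbers]
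\label{cor:partitions}
Let \(p(d,k)\) be the number of partitions of \(d\) with exactly \(k\) parts,
with \(p(d,k)=0\) for \(k<0\).  For \(0\le d\le2n-8\), the number of special
skeletons of deficit \(d\) and area \(k\) is
\[
  \sigma(d,k)=p(d,k)-\sum_{i=0}^{d-n+1}p(i,k-1)-\sum_{i=0}^{d-n+2}p(i,k-2).
\]
For \(0\le j\le M-d\), the coefficient of \(q^jt^{M-d-j}\) in \(C_n(q,t)\) is
the sum of \(\sigma(d,k)\) over \(0\le k\le\min(j,M-d-j)\).
\end{corollary}

\begin{proof}
The number \(\sigma(d,k)\) is the coefficient of \(x^ks^d\) in \(K\), so the
first statement is Proposition~\ref{prop:count}.  It vanishes for \(k>d\), and
\(3d\le6n-24\le M\).  Hence a special skeleton of deficit \(d\) and area \(k\)
has \(k\le M-d-k\), and its term in Theorem~\ref{thm:skeleton-formula} is
\(\sum_{j=k}^{M-d-k}q^jt^{M-d-j}\).
\end{proof}

\begin{example}[The case \(n=9\), \(d=10\)]
For \(k=1,\ldots,10\), the numbers \(\sigma(10,k)\) are
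\[
  0,\ 2,\ 4,\ 7,\ 6,\ 5,\ 3,\ 2,\ 1,\ 1.
\]
They sum to \(31\), and they agree with the starting areas of the \(31\)
strings displayed in \cite[Appendix~A]{Hawkes2026a}.
\end{example}

\section{Concluding remarks}
\label{sec:concluding}

The proof accounts for two features of the formula.  The bound \(2n-8\) marks
the last deficit before further Garsia--Haiman summands enter: for \(n\ge6\),
Lemma~\ref{lem:degree} gives \(M-\deg W_{(3,1^{n-3})}=2n-7\).  The exclusion of
\(\epsilon_n\) is explained by \eqref{eq:F1}, where the factor
\((1-s^{k-3})/(1-s)\) takes the value \(-s^{-1}\) at \(k=2\) and removes
exactly one skeleton.

Our argument proves the identity by counting, and does not construct the
explicit string maps of~\cite{Hawkes2026a}.  The Schur expansions and the
two-column tableau formula of that paper are neither needed nor reproved here.

\end{document}
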